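\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\BPP}{\mathbf{BPP}}
\newcommand{\EXP}{\mathbf{EXP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{An exact criterion for preserving p-randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a map $f$ from $\R^n$ to $\R^n$ sends a polynomial-time random (p-random) point $r$ to a p-random point, assuming that
\begin{enumerate}
\item $f$ is polynomial-time computable on the dyadic rational points near $r$, and
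\item $f$ distorts distances from $r$ by at most a polylogarithmic factor.
\end{enumerate}
The answer is that $f(r)$ is p-random if and only if $f$ compresses volume at $r$ by a bounded factor. This contains Fenner's theorem on strongly varying functions of one variable. It also shows that p-randomness in $\R^n$ is preserved by polynomial-time computable bi-Lipschitz maps and submersions.

On the line we give a second criterion, which involves only two values of $f$ at each scale. We also prove Fenner's conjecture that a monotone function, computable in polynomial time on dyadic rationals, can take a p-random value only where it strongly varies. A substantial relaxation of our distortion hypothesis would separate $\BPP$ from $\EXP$.
\end{abstract}

\noindent\textbf{Subject Classification:} Computational complexity

\section{Introduction}

A real number may be called random if a gambler who sees its binary digits one at a time, and bets fairly on each, cannot become rich. Allowing the gambler only polynomial time gives \emph{p-randomness}, a notion that goes back to Schnorr and was developed by Lutz \cite{Lutz}; see \cite{AM} for a survey. The definition is about digits, but digits depend on a choice of coordinates. One would like to know which changes of coordinates leave the notion intact.

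For normality, questions of this kind were studied by Wall \cite{Wall}, and for finite-state dimension by Doty, Lutz, \& Nandakumar \cite{DLN}. For p-randomness the basic result is due to Fenner \cite[Theorem~4.1]{Fenner}. Suppose that $r\in\R$ is p-random and that $f$ is polynomial-time computable on the dyadic rationals near $r$. Then $f(r)$ is p-random if $f$ \emph{strongly varies} at $r$, meaning that near $r$ the quotient $(f(x)-f(r))/(x-r)$ has one sign and stays away from $0$. Fenner conjectured that for monotone $f$ this condition is also necessary \cite[Conjecture~8.1]{Fenner}.

Since then, Figueira \& Nies \cite{FN} have shown that p-randomness does not depend on the base. Nies \cite{Nies} proved that a real is p-random exactly when every nondecreasing polynomial-time computable function is differentiable at it, in analogy with a theorem of Brattka, Miller, \& Nies \cite{BMN}. In $\R^n$, Galicki \cite{Gal17} proved a polynomial-time Rademacher theorem and showed that p-randomness is invariant under polynomial-time computable \emph{linear isometries}. That is the closest preservation result in several variables that we know. For computable randomness, where time is unlimited, he had earlier proved a preservation theorem for injective Lipschitz maps and a version of Sard's theorem \cite{Gal15}. Such results need not survive a time bound. Nies \& Stephan \cite{NS} showed that a polynomial-time permutation of the digits can destroy p-randomness, and that if $\BPP=\EXP$ this can happen even when the inverse permutation is polynomial-time too.

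In this paper we give a necessary and sufficient condition, valid in every dimension (Theorem~\ref{thm:main}). It applies to maps that are \emph{tame} at $r$, that is, that distort distances from $r$ by at most a polylogarithmic factor. Such a map need not be monotone, injective, continuous or differentiable. The condition is that $f$ compress volume at $r$ by no more than a constant factor. Every function covered by Fenner's theorem is tame at $r$ and meets this condition.

The theorem extends Galicki's invariance result from linear isometries to bi-Lipschitz maps, to submersions, and to some nowhere differentiable maps. On the line we show that a sign condition at two points per scale makes the dyadic slopes of $f$ converge, and that $f(r)$ is then p-random exactly when their limit is nonzero (Theorem~\ref{thm:line}). We also prove Fenner's conjecture (Theorem~\ref{thm:conj}).

The main difficulty is the loss of the order structure. Fenner pulls a betting strategy back through a monotone function. He uses the fact that an interval is, to exponential accuracy, a union of polynomially many dyadic intervals. The image of a cube in $\R^n$ has no such short description, so we do not try to compute it. Instead we give each dyadic cube a short list of small cubes in the target, and discard any entry that a sibling cube could also claim. These lists define a legitimate strategy however badly $f$ behaves. We then use the randomness of $r$ to show that the lists along $r$ retain enough volume for the strategy to win.

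\bigskip

Section~\ref{sec:basic} collects definitions and facts about betting, and Section~\ref{sec:functions} introduces tameness and compression. The three theorems are proved in Section~\ref{sec:main} and applied in Section~\ref{sec:apps}. Section~\ref{sec:tight} examines the hypotheses, Section~\ref{sec:measure} gives a version for p-measure, and Section~\ref{sec:open} lists some questions.

\section{Notation and basic definitions}\label{sec:basic}

Fix $n\ge1$. We write $\lg$ for $\log_2$, $|\cdot|$ for the maximum norm, $B(x,\rho)$ for a closed ball, $\lambda$ for Lebesgue measure, and $\#$ for cardinality.

Let $D_k=2^{-k}\mathbb{Z}^n$ for $k\ge0$. Points of $\bigcup_kD_k$ are \emph{dyadic}. A \emph{dyadic cube of level $k$} is a set $u+[0,2^{-k})^n$ with $u\in D_k$, and its \emph{children} are its $2^n$ subcubes of level $k+1$. We write $Q_k(x)$ for the level-$k$ cube containing $x$, and $\tr xk\in D_k$ for its corner $u$. Let $e_k(x)$ be the distance from $x$ to the complement of $Q_k(x)$. It is nonincreasing in $k$.

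A \emph{martingale} is a function $d:\{0,1\}^*\to[0,\infty)$ with $2d(w)=d(w0)+d(w1)$. It is \emph{p-computable} if $d(w)$ can be approximated within $2^{-t}$ in time polynomial in $|w|+t$. It \emph{succeeds} on a sequence if it is unbounded on the prefixes of that sequence. We code a point of $\R^n$ by interleaving the binary expansions of the fractional parts of its coordinates, using expansions with infinitely many zeros. Thus the first $nk$ bits specify a level-$k$ subcube of a unit cube. The point is \emph{p-random} if no p-computable martingale succeeds on its code.

We use some standard facts \cite{AM}. A p-computable martingale can be replaced, without losing any successes, by one with rational values that are exactly computable in polynomial time. A real that can be approximated in polynomial time is not p-random. Negating a p-random point, or deleting some of its coordinates, leaves it p-random.

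\begin{definition}
A \emph{p-mass} assigns a nonnegative rational $\nu(Q)$ to each dyadic subcube $Q$ of a fixed dyadic cube, or to each dyadic cube of $\R^n$. We require that $\nu$ be exactly computable in polynomial time, and that $\nu(Q)$ be at least the sum of $\nu$ over the children of $Q$.
\end{definition}

The next two lemmas are forms of well-known facts.

\begin{lemma}\label{lem:mass}
\begin{enumerate}
\item If $z$ is p-random and $\nu$ is a p-mass on a cube containing $z$, then $\nu(Q_k(z))=O(2^{-kn})$.
\item If $y$ is not p-random, there is a p-mass $\mu$ on $\R^n$ with the following property. For every $M$ there is a neighborhood $V$ of $y$ such that $\mu(P)\ge M\lambda(P)$ for all dyadic cubes $P\subseteq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Split each cube into its children by $n$ successive halvings, and give each intermediate box the total mass of the children in it. In terms of codes, $\nu(w)\ge\nu(w0)+\nu(w1)$. Let $\nu'=\nu$ at the root, and put $\nu'(w0)=\nu(w0)$ and $\nu'(w1)=\nu'(w)-\nu(w0)$. Then $\nu'\ge\nu$, and $2^{|w|}\nu'(w)$ extends to a p-computable martingale, which must be bounded along $z$.

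(2) Suppose first that no coordinate of $y$ is dyadic. Let $d$ be an exactly computable martingale with initial value at most $1$ that succeeds on $y$. Let $d_i$ be $d$ stopped when it first reaches $4^i$ or more, and let $d'=\sum_{i\ge1}2^{-i}d_i$. Since $d_i(w)=d(w)$ for $i>|w|$, the martingale $d'$ is exactly computable in polynomial time. For each $i$, the code of $y$ has a prefix on all of whose extensions $d'\ge2^i$. Put $\mu(P)=\lambda(P)d'(w)$, where $w$ codes $P$ modulo $1$. This works because $y$ is interior to every $Q_k(y)$.

If some coordinate, say $y_1$, is dyadic, take $\mu(P)=\sum_{i\ge1}\lambda\{v\in P:|v_1-y_1|<2^{-i}\}$. The series is geometric once $i$ exceeds the levels of $P$ and $y_1$, so it can be summed exactly.
\end{proof}

\begin{lemma}\label{lem:edge}
If $z$ is p-random, then $e_k(z)\ge k^{-2}2^{-k}$ for all large $k$. In particular, no coordinate of $z$ is dyadic.
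\end{lemma}

\begin{proof}
Let $\ell_k=\lfloor2\lg k\rfloor$. If the inequality fails at $k$, then digits $k+1,\dots,k+\ell_k$ of some coordinate are all equal. For each $k\ge2$, each coordinate and each bit $b$, stake $1/(k(k+1))$ on those digits all being $b$. The sum of these strategies is p-computable, since the stakes not yet in play form a telescoping series. Each winning stake returns at least $1/4$, which is never risked again. So only finitely many can win.
\end{proof}

The last lemma says that a p-random point cannot keep landing in a minority that is visible $O(\log k)$ levels ahead. It is related to the porosity arguments of \cite{Nies,Gal17}.

\begin{lemma}\label{lem:window}
Let $z$ be p-random. Let $m(k)=k+O(\log k)$ exceed $k$ and be computable in time polynomial in $k$. Let $T_k\subseteq D_{m(k)}\cap Q_0(z)$ be decidable in time polynomial in $k$. If $\tr z{m(k)}\in T_k$ for all large $k$, then for all large $k$ the set $T_k$ contains more than half of the points of $D_{m(k)}\cap Q_k(z)$.
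\end{lemma}

\begin{proof}
The gambler starts at a level beyond which the hypothesis holds. When he is idle at a level-$k$ cube $Q$, he tests the polynomially many points of $D_{m(k)}\cap Q$. If at least one and at most half of them are in $T_k$, he spreads his capital evenly over the level-$m(k)$ cubes having those points as corners, and is idle again at level $m(k)$. Otherwise he abstains until level $k+1$. Along $z$ every wager at least doubles his capital. If the conclusion failed infinitely often, he would make infinitely many wagers.
\end{proof}

\section{Functions of interest}\label{sec:functions}

Let $f$ be defined near $r\in\R^n$, with values in $\R^n$ unless we say otherwise. Following \cite{Fenner}, we call $f$ \emph{weakly p-computable} on a dyadic cube $Q$ if $f(x)$ can be approximated within $2^{-t}$, for $x\in D_m\cap Q$, in time polynomial in $m+t$. It is weakly p-computable \emph{at $r$} if this holds for some $Q$ containing $r$.

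\begin{definition}\label{def:tame}
Let $a\ge1$ be an integer. The map $f$ is \emph{$a$-tame at $r$} if there is an $m_0\ge1$ such that
\begin{itemize}
\item[(T1)] $|f(\tr rm)-f(r)|\le m^a2^{-m}$ for all $m\ge m_0$, and
\item[(T2)] $|f(x)-f(r)|\ge|x-r|\,\bigl(\lg(1/|x-r|)\bigr)^{-a}$ for all dyadic $x\ne r$ in $Q_{m_0}(r)$.
\end{itemize}
We call $m_0$ a \emph{base level} if, in addition, $m_0\ge16(a+1)$ and $f$ is weakly p-computable on $Q_{m_0}(r)$.
\end{definition}

If $f$ is $a$-tame and weakly p-computable at $r$, then every large integer is a base level. Note that (T1) concerns only the truncations of $r$.

\begin{definition}\label{def:kappa}
Given $a$ and $m_0$, let $\Omega=Q_{m_0}(r)$ and $\delta_m=m^{a+1}2^{-m}$. For $m\ge m_0$ put
\[
S_m=\bigl\{x\in D_m\cap\Omega:\ |f(\tr xj)-f(r)|\le\delta_j\text{ for }m_0\le j\le m\bigr\},
\qquad
\kappa_m=\frac{2^{-mn}\,\#S_m}{\delta_m^{\,n}}.
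\]
We call $\kappa_m$ the \emph{compression} of $f$ at $r$ at level $m$.
\end{definition}

Thus $S_m$ consists of the grid points whose images have so far stayed close to $f(r)$. The compression compares the volume that they represent with the volume of the target. For maps with a uniform modulus of continuity, bounded compression is an ordinary density condition (Corollary~\ref{cor:density}).

For $m\ge m_0\ge16(a+1)$ we have
\begin{equation}\label{eq:delta}
\tfrac12\delta_m\le\delta_{m+1}\le\tfrac23\delta_m
\qquad\text{and}\qquad
(m^a+1)2^{-m}\le\delta_m/8.
\end{equation}

\begin{observation}\label{obs:sep}
Assume (T2). If $x\in\Omega$ is dyadic, $m\ge1$, $b\ge0$, and $|f(x)-f(r)|\le m^b2^{-m}$, then $|x-r|\le m^{a+b}2^{-m}$.
\end{observation}

\begin{proof}
Otherwise $\lg(1/|x-r|)<m$, and (T2) gives $|f(x)-f(r)|>m^b2^{-m}$.
\end{proof}

For $n=1$ we write
\[
r_k^-=\tr rk,\qquad r_k^+=r_k^-+2^{-k},\qquad s_k=2^k\bigl(f(r_k^+)-f(r_k^-)\bigr).
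\]
We say that $f$ \emph{brackets} at $r$ if $f(r_k^-)\le f(r)\le f(r_k^+)$ for all large $k$, or if the reverse inequalities hold for all large $k$.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $r\in\R^n$ be p-random, and let $f$ be weakly p-computable and $a$-tame at $r$. Fix any base level. Then $f(r)$ is p-random if and only if the compression $\kappa_m$ is bounded.
\end{theorem}

On the line, a sign condition can take the place of tameness.

\begin{theorem}\label{thm:line}
Let $r\in\R$ be p-random. Suppose that $f$ is weakly p-computable at $r$ and brackets at $r$. Then $s_k$ has a finite limit, and $f(r)$ is p-random if and only if this limit is nonzero.
\end{theorem}

\begin{theorem}[Fenner's conjecture]\label{thm:conj}
Let $r$ be any real number, and let $f$ be monotone and weakly p-computable in a neighborhood of $r$. If $f(r)$ is p-random, then $f$ strongly varies at $r$.
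\end{theorem}

If $f$ strongly varies at $r$, then it brackets at $r$ and $|s_k|$ stays away from $0$. So Fenner's theorem is a special case of Theorem~\ref{thm:line}. It is also a special case of Theorem~\ref{thm:main}: boundedness of $s_k$ gives (T1), and strong variation gives (T2) and bounded compression, as in Corollary~\ref{cor:expand}. Our proofs do not use Fenner's theorem.

\subsection{Establishing Theorem~\ref{thm:main}}

Fix $f,r,a,m_0$ as in the theorem, and let $y=f(r)$. For $x\in\Omega$ and $m\ge m_0$, compute from $\tr xm$ in polynomial time a point $\phi_m(x)\in D_m$ with
\[
|\phi_m(x)-f(\tr xm)|\le2^{-m}.
\]
By (T1) and \eqref{eq:delta},
\begin{equation}\label{eq:track}
|\phi_m(r)-y|\le\delta_m/8.
\end{equation}
Put $m(k)=k+(2a+5)\lceil\lg k\rceil$. For all large $k$, the number $m=m(k)$ satisfies
\begin{equation}\label{eq:look}
m\le2k,\qquad m^{2a+2}2^{-m}<k^{-2}2^{-k},\qquad 9\delta_m\le k^{-3}2^{-k}.
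\end{equation}

\begin{lemma}\label{lem:suff}
If $\kappa_m$ is bounded, then $y$ is p-random.
\end{lemma}

\begin{proof}
Let $K$ be an integer with $\#S_m\le Km^{(a+1)n}$ for all $m\ge m_0$. Suppose that $y$ is not p-random, and take $\mu$ from Lemma~\ref{lem:mass}(2). Choose $k_0\ge m_0$ so that \eqref{eq:look} and the bound $e_k(r)\ge k^{-2}2^{-k}$ hold for $k\ge k_0$. Throughout the proof $k\ge k_0$, and $m$ stands for $m(k)$.

Since $2\delta_m\le m^{a+2}2^{-m}$, Observation~\ref{obs:sep} and \eqref{eq:look} show that
\begin{equation}\label{eq:locate}
\text{every dyadic $x\in\Omega$ with $|f(x)-y|\le2\delta_m$ lies in $Q_k(r)$.}
\end{equation}

Let $\rho_k$ be the power of $2$ with $\delta_m/16<\rho_k\le\delta_m/8$. A \emph{$k$-cell} is a dyadic cube of side $\rho_k$ in the target space. The numbers $\rho_k$ are nonincreasing, so each $(k+1)$-cell lies in a $k$-cell. A level-$k$ cube $Q\subseteq Q_{k_0}(r)$ \emph{hits} a $k$-cell $P$ if some $x\in D_m\cap Q$ has $\operatorname{dist}(\phi_m(x),P)\le\delta_m$.

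We define a list $L(Q)$ of $k$-cells for each such $Q$. For $Q=Q_{k_0}(r)$ it consists of all the cells that $Q$ hits. For $k>k_0$ it consists of the $k$-cells that
\begin{itemize}
\item are hit by $Q$,
\item are hit by no sibling of $Q$, and
\item lie in a member of the list of the parent of $Q$.
\end{itemize}
A level-$k$ cube contains polynomially many points of $D_m$, and each point accounts for boundedly many hits. Hence $L(Q)$ can be computed in time polynomial in $k$, by working down through the ancestors of $Q$. The lists of the children of $Q$ are pairwise disjoint, and their members lie in members of $L(Q)$. As $\mu$ is a p-mass, so is
\[
\nu(Q)=\sum_{P\in L(Q)}\mu(P).
\]
We will show that $2^{kn}\nu(Q_k(r))\to\infty$, contradicting Lemma~\ref{lem:mass}(1).

\begin{claim}\label{clm:list}
Every $k$-cell $P$ that meets $B(y,\delta_m/2)$ belongs to $L(Q_k(r))$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:list}]
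By \eqref{eq:track}, the point $\tr rm$ witnesses that $Q_k(r)$ hits $P$. If $x$ witnesses any hit on $P$, then
\[
|f(x)-y|\le2^{-m}+\delta_m+\rho_k+\delta_m/2\le2\delta_m,
\]
so $x\in Q_k(r)$ by \eqref{eq:locate}. Thus no sibling hits $P$. Finally, if $k>k_0$, the $(k-1)$-cell containing $P$ meets $B(y,\delta_{m(k-1)}/2)$, and so it is in $L(Q_{k-1}(r))$ by induction.
\end{proof}

The claim guarantees only boundedly many cells, which is far too few. To find more, we test other points for the properties that $r$ has. Let $T_k$ be the set of $x\in D_m\cap Q_{k_0}(r)$ such that
\begin{enumerate}
\item[(i)] the $k$-cell containing $\phi_m(x)$ belongs to $L(Q_k(x))$;
\item[(ii)] $|\phi_j(x)-\phi_m(x)|\le\delta_j/4$ for $m_0\le j\le m$;
\item[(iii)] at most $Km^{(a+1)n}$ points $x'\in D_m\cap Q_k(x)$ satisfy $|\phi_j(x')-\phi_m(x)|\le\delta_j/2$ for all $j$ with $m_0\le j\le m$.
\end{enumerate}
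Membership in $T_k$ is decidable in time polynomial in $k$, by exhaustive search in (iii).

The point $x=\tr rm$ is in $T_k$. Indeed, (i) follows from Claim~\ref{clm:list} and \eqref{eq:track}, and (ii) follows from \eqref{eq:track}. Each $x'$ counted in (iii) satisfies
\[
|f(\tr{x'}j)-y|\le2^{-j}+\delta_j/2+\delta_m/8\le\delta_j\qquad(m_0\le j\le m),
\]
and so lies in $S_m$. By Lemma~\ref{lem:window}, for all large $k$,
\[
\#\bigl(T_k\cap Q_k(r)\bigr)\ge\tfrac12\,2^{(m-k)n}.
\]

Let $\mathcal P_k$ be the set of $k$-cells that contain $\phi_m(x)$ for some $x\in T_k\cap Q_k(r)$. By (i), $\mathcal P_k\subseteq L(Q_k(r))$. If two such points $x,x'$ give the same cell, then (ii) for $x'$ yields
\[
|\phi_j(x')-\phi_m(x)|\le\delta_j/4+\rho_k\le\delta_j/2\qquad(m_0\le j\le m).
\]
By (iii) for $x$, each cell therefore comes from at most $Km^{(a+1)n}$ points. It follows that
\[
\sum_{P\in\mathcal P_k}\lambda(P)\ \ge\ \frac{2^{(m-k)n}}{2Km^{(a+1)n}}\Bigl(\frac{\delta_m}{16}\Bigr)^n\ =\ \frac{2^{-kn}}{2K\cdot16^n}.
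\]

For $x\in Q_k(r)$ we have $\phi_k(x)=\phi_k(r)$. So (ii) with $j=k$, together with \eqref{eq:track}, shows that every cell of $\mathcal P_k$ lies in $B(y,\delta_k)$. Given any $M$, these cells satisfy $\mu(P)\ge M\lambda(P)$ once $k$ is large. Then $2^{kn}\nu(Q_k(r))\ge M/(2K\cdot16^n)$, as required.
\end{proof}

\begin{corollary}\label{cor:expand}
Let $r$ be p-random, and let $f$ be weakly p-computable at $r$ and satisfy (T1) for some $a$. If $|f(x)-f(r)|\ge C|x-r|$ for some $C>0$ and all dyadic $x$ near $r$, then $f(r)$ is p-random.
\end{corollary}

\begin{proof}
For large $m_0$, condition (T2) holds and $S_m\subseteq B(r,\delta_m/C)$. Hence $\kappa_m\le(2/C+1)^n$.
\end{proof}

In particular, rational translations preserve p-randomness. We use this in the next lemma, which serves both for the converse direction and for Theorem~\ref{thm:conj}. The device of shifting by $1/3$ is classical, and was applied to p-randomness in \cite{Nies}.

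\begin{lemma}\label{lem:density}
Let $y\in\R^n$ be any p-random point and $\sigma$ a finite Borel measure. For $t\in\{0,1/3\}^n$ and $k\ge k_0$ put
\[
C^t_k=\bigl\{v:\ B(v+t,\,i^{-3}2^{-i})\subseteq Q_i(y+t)\text{ for }k_0\le i\le k\bigr\}.
\]
Suppose that for each $t$ and each sufficiently large $k_0$ there is a p-mass $\nu$ with $\nu(Q_k(y+t))\ge\sigma(C_k^t)$ for all $k\ge k_0$. Then there is a $K$ such that $\sigma(B(y,\rho))\le K\rho^n$ for all $\rho>0$.
\end{lemma}

\begin{proof}
Each $y+t$ is p-random. Take $k_0\ge3$ so large that the hypothesis applies and $e_i(y+t)\ge i^{-2}2^{-i}$ for all $t$ and all $i\ge k_0$. By Lemma~\ref{lem:mass}(1), $\sigma(C_k^t)=O(2^{-kn})$ for each $t$.

Fix $k\ge k_0$. The number $2^k/3$ is at distance $1/3$ from the integers. So we can choose $t$, one coordinate at a time, with $e_k(y+t)\ge2^{-k}/6$. For $k_0\le i\le k$ we then have
\[
2^{-k}/12\le e_i(y+t)/2\qquad\text{and}\qquad i^{-3}2^{-i}<e_i(y+t)/2.
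\]
Thus $B(y,2^{-k}/12)\subseteq C_k^t$. As there are finitely many $t$, we get $\sigma(B(y,2^{-k}/12))=O(2^{-kn})$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:nec}
If $y=f(r)$ is p-random, then $\kappa_m$ is bounded.
\end{lemma}

\begin{proof}
We first force the approximations $\phi_m$ to converge everywhere. For $x\in\Omega$, let $i(x,m)$ be the largest $i\in[m_0,m]$ such that $|\phi_{j+1}(x)-\phi_j(x)|\le3\delta_j$ for $m_0\le j<i$. Put $\psi_m(x)=\phi_{i(x,m)}(x)$. This value depends only on $Q_m(x)$ and is computable in polynomial time. Since $|\psi_{m+1}-\psi_m|\le3\delta_m$, the maps $\psi_m$ converge to a Borel map $F$, and $|F-\psi_m|\le9\delta_m$ by \eqref{eq:delta}. Let $\sigma(E)=\lambda(\Omega\cap F^{-1}(E))$.

If $\tr xm\in S_m$, then $|\phi_j(x)-y|\le9\delta_j/8$ for $m_0\le j\le m$. So $i(x,m)=m$ and $|F(x)-y|\le11\delta_m$. Hence
\[
2^{-mn}\,\#S_m\le\sigma\bigl(B(y,11\delta_m)\bigr),
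\]
and it suffices to verify the hypothesis of Lemma~\ref{lem:density}.

Fix $t$ and a large $k_0$, and let $N_k=(4k^{a+3}2^{m(k)-k})^n$, which is polynomially bounded in $k$. For a level-$k$ cube $P\subseteq Q_{k_0}(y+t)$, consider the level-$m(k)$ cubes $R\subseteq\Omega$ such that
\begin{itemize}
\item $\psi_{m(k)}(R)+t\in P$, and
\item if $k>k_0$, then $R$ lies in a member of the list of the parent of $P$.
\end{itemize}
The list of $P$ consists of these cubes if there are at most $N_k$ of them, and is empty otherwise. Let $\nu(P)$ be the total volume of the list. Each list is computed in polynomial time from that of the parent, and siblings have disjoint lists. So $\nu$ is a p-mass.

We check that the bound $N_k$ is never exceeded when $P=Q_k(y+t)$. Suppose that $\psi_{m(k)}(x)+t\in P$, and let $i=i(x,m(k))\le2k$. Then $\phi_i(x)$ is a point of $D_i$ within $2^{-k}$ of $y$, so $e_i(y)\le2^{-k}$. By Lemma~\ref{lem:edge} there is a $\gamma>0$ with $e_j(y)\ge\gamma j^{-2}2^{-j}$ for all $j\ge1$. Therefore $2^{-i}\le4k^22^{-k}/\gamma$. As $k_0$ is large,
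\[
|f(\tr xi)-y|\le2^{-i}+2^{-k}\le k^32^{-k}.
\]
Observation~\ref{obs:sep} gives $|\tr xi-r|\le k^{a+3}2^{-k}$, whence $|x-r|\le2k^{a+3}2^{-k}$. A ball of this radius contains at most $N_k$ cubes of level $m(k)$.

Finally, suppose that $F(x)\in C_k^t$. For $k_0\le i\le k$, \eqref{eq:look} gives $|\psi_{m(i)}(x)-F(x)|\le i^{-3}2^{-i}$, so $\psi_{m(i)}(x)+t\in Q_i(y+t)$. By induction on $i$, the cube $Q_{m(i)}(x)$ is on the list of $Q_i(y+t)$. Thus $\nu(Q_k(y+t))\ge\sigma(C_k^t)$.
\end{proof}

Lemmas~\ref{lem:suff} and~\ref{lem:nec} together prove Theorem~\ref{thm:main}.

\subsection{Establishing Theorems~\ref{thm:line} and~\ref{thm:conj}}

A monotone function may be so flat that the lists in Lemma~\ref{lem:nec} become exponentially long. Its preimages of intervals are intervals, however, and binary search can locate them.

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
We may assume that $f$ is nondecreasing. Let $y=f(r)$ be p-random. Then $r$ is not dyadic, since otherwise $y$ could be approximated in polynomial time. Choose a closed dyadic interval $I$, with $r$ in its interior, on which $f$ is nondecreasing and weakly p-computable. Let $\sigma(E)=\lambda(I\cap f^{-1}(E))$. We verify the hypothesis of Lemma~\ref{lem:density}.

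Fix $t\in\{0,1/3\}$ and a large $k_0$. To each dyadic interval $P\subseteq Q_{k_0}(y+t)$ we assign a closed, possibly empty, interval $U(P)\subseteq I$, starting with $U(Q_{k_0}(y+t))=I$.

Let $P$ have level $i$ and midpoint $v$, and put $\eta=4^{-i}$. Call a multiple $c$ of $\eta$ in $I$ \emph{low} if the computed approximation to $f(c)+t$, with error at most $\eta$, is at most $v$. Otherwise call it \emph{high}. As an exception, the left endpoint of $I$ is always low and the right endpoint is always high. Binary search finds, in time polynomial in $i$, a low $c$ such that $c+\eta$ is high. By monotonicity, for $x\in I$,
\begin{equation}\label{eq:cut}
x>c+\eta\ \Rightarrow\ f(x)+t>v-\eta,
\qquad
x<c\ \Rightarrow\ f(x)+t\le v+\eta.
\end{equation}
Assign $U(P)\cap(-\infty,c+\eta]$ to the left child of $P$, and $U(P)\cap[c,\infty)$ to the right child. These overlap in length at most $4^{-i}$, so
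\[
\nu(P)=\lambda(U(P))+2\cdot4^{-i}
\]
is a p-mass.

Suppose that $x\in I$ and $f(x)\in C_k^t$. Let $k_0\le i<k$ and $P=Q_i(y+t)$. Then $f(x)+t$ lies in the child $Q_{i+1}(y+t)$, and its distance from $v$ is at least $(i+1)^{-3}2^{-i-1}>\eta$. By \eqref{eq:cut}, if $x\in U(P)$ then $x\in U(Q_{i+1}(y+t))$. Hence $x\in U(Q_k(y+t))$, and $\nu(Q_k(y+t))\ge\sigma(C_k^t)$.

Lemma~\ref{lem:density} now gives $\sigma(B(y,\rho))\le K\rho$ for all $\rho>0$. If $x\in I$ and $\rho>|f(x)-y|$, then $f$ maps the interval between $r$ and $x$ into $B(y,\rho)$. So $|x-r|\le K|f(x)-y|$, and $f$ strongly varies at $r$.
\end{proof}

The next lemma treats slopes as a martingale, as in \cite{BMN,FN,Nies}, and uses Doob's upcrossing argument.

\begin{lemma}\label{lem:slope}
Let $r\in\R$ be p-random and $f$ weakly p-computable at $r$. If $s_k$ is bounded above or bounded below, then it has a finite limit $s$. If moreover $s\ne0$, then $\lim_kf(r_k^-)$ exists and is p-random.
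\end{lemma}

\begin{proof}
The \emph{slope} of a function on a dyadic interval is its difference quotient at the endpoints. It is the average of the slopes on the two children.

We use the following construction twice. Suppose that a polynomial-time test declares some dyadic intervals \emph{good}, and that $Q_k(r)$ is good for all large $k$. By Lemma~\ref{lem:window} with $m(k)=k+1$, there is a $k_0$ such that $Q_k(r)$ and both its children are good for all $k\ge k_0$. Enlarging $k_0$, we may assume that $f$ is weakly p-computable on the closure of $Q_{k_0}(r)$. Starting from $Q_{k_0}(r)$, bisect each interval that has two good children, and stop at the others. Let $g$ agree with $f$ at the endpoints of all intervals reached, and be affine on those where we stop. This defines $g$ on all dyadic points of the closure of $Q_{k_0}(r)$. The function $g$ is weakly p-computable and agrees with $f$ at $r_k^\pm$ for $k\ge k_0$. Each slope of $g$ is the slope of $f$ on some good interval.

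For convergence, we may negate $f$ and add an integer multiple of $x$, and so assume that $s_k\ge2$ for large $k$. Call an interval good if an approximation to its slope, with error at most $1/2$, is at least $1$. The slopes of $g$ then form a positive p-computable martingale $d$ whose values along $r$ are the $s_k$. In particular $s_k$ is bounded.

If $s_k$ does not converge, choose rationals $\alpha<\beta$ and $0<\varepsilon<(\beta-\alpha)/2$ with $\liminf s_k<\alpha-\varepsilon$ and $\limsup s_k>\beta+\varepsilon$. A gambler with initial capital $\alpha+\varepsilon$ watches $\varepsilon$-approximations to $d$. Whenever one falls below $\alpha$, he copies the increments of $d$ until one exceeds $\beta$. His capital stays nonnegative, and each completed round gains at least $\beta-\alpha-2\varepsilon$. He succeeds on $r$, a contradiction.

Now return to the original $f$, negated if necessary so that $s>0$. Choose a rational $\alpha$ with $3\alpha<s<4\alpha$. Call an interval good if an $\alpha$-approximation to its slope lies in $[2\alpha,5\alpha]$. All slopes of the resulting $g$ lie in $[\alpha,6\alpha]$. So $g$ extends to a bi-Lipschitz function, with $g(r)=\lim_kf(r_k^-)$. This value is p-random by Corollary~\ref{cor:expand}.
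\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $y=f(r)$. We may assume that $f(r_k^-)\le y\le f(r_k^+)$ for $k\ge k_0$, and that $f$ is weakly p-computable on $[r_{k_0}^-,r_{k_0}^+]$. Then $s_k\ge0$, so $s_k$ has a finite limit $s$ by Lemma~\ref{lem:slope}. Also $|f(r_k^-)-y|\le2^{-k}s_k\to0$. If $s\neq0$, the same lemma shows that $y$ is p-random.

Suppose that $s=0$. We make $f$ monotone by Fenner's construction \cite[Section~4]{Fenner}. Let $g=f$ at $r_{k_0}^\pm$. When $q$ is the midpoint of a dyadic subinterval with endpoints $q^-,q^+$, let $g(q)$ be the median of $g(q^-)$, $f(q)$ and $g(q^+)$. Then $g$ is nondecreasing on the dyadic points. It is weakly p-computable, because the recursion follows a single chain of intervals and medians do not amplify errors. By induction on $k$,
\[
f(r_k^-)\le g(r_k^-)\le y\le g(r_k^+)\le f(r_k^+).
\]
Indeed, if the new midpoint is $q=r_{k+1}^-$, then $f(q)\le y\le g(r_k^+)$, so $g(q)=\max(g(r_k^-),f(q))\in[f(q),y]$. The other case is symmetric.

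Extend $g$ by $g(x)=\sup\{g(q):q\le x,\ q\text{ dyadic}\}$. Then $g$ is nondecreasing, $g(r)=y$, and the slope of $g$ on $Q_k(r)$ is at most $s_k\to0$. So $g$ does not strongly vary at $r$. By Theorem~\ref{thm:conj}, $y$ is not p-random.
\end{proof}

\section{Some p-randomness-preserving maps}\label{sec:apps}

\begin{corollary}\label{cor:maps}
Let $r\in\R^n$ be p-random and let $f$, with values in $\R^\ell$, be weakly p-computable at $r$. Then $f(r)$ is p-random in each of these cases:
\begin{enumerate}
\item $\ell=n$ and $f$ is bi-Lipschitz near $r$;
\item $f$ is differentiable at $r$ and $Df(r)$ has rank $\ell$;
\item $f$ is a polynomial map with polynomial-time computable coefficients, and $Df$ has rank $\ell$ somewhere.
\end{enumerate}
\end{corollary}

\begin{proof}
Case~1 follows from Corollary~\ref{cor:expand}. In case~2, append $n-\ell$ coordinate functions to $f$ so that the derivative at $r$ becomes invertible. Apply Corollary~\ref{cor:expand}, and delete those coordinates again.

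For case~3, let $h$ be an $\ell\times\ell$ minor of $Df$ that is not the zero polynomial. If $h(r)=0$, then some iterated partial derivative $h^*$ of $h$, possibly $h$ itself, has $h^*(r)=0$ and $\nabla h^*(r)\ne0$. By case~2, $0$ would be p-random. So $h(r)\ne0$, and case~2 applies to $f$.
\end{proof}

For instance, if the pair $(r_1,r_2)$ is p-random, then so are $r_1+r_2$, $r_1r_2$ and $r_1/r_2$.

\begin{corollary}\label{cor:density}
Let $r\in\R^n$ be p-random. Let $f$ be weakly p-computable at $r$ and satisfy (T2), and suppose that
\[
|f(x)-f(x')|\le|x-x'|\,\bigl(\lg(1/|x-x'|)\bigr)^a
\]
for all distinct $x,x'$ near $r$. Let $\Omega$ be a sufficiently small dyadic cube containing $r$. Then $f(r)$ is p-random if and only if
\[
\lambda\bigl(\Omega\cap f^{-1}(B(f(r),\rho))\bigr)=O(\rho^n)\qquad(\rho\to0).
\]
If $f$ is also differentiable at $r$, this is equivalent to $\det Df(r)\ne0$.
\end{corollary}

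\begin{proof}
For $x\in\Omega$ and $j\ge m_0$ we have $|f(x)-f(\tr xj)|\le j^a2^{-j}\le\delta_j/2$. Thus (T1) holds, and
\[
\Omega\cap f^{-1}(B(f(r),\delta_m/2))\ \subseteq\ \{x:\tr xm\in S_m\}\ \subseteq\ \Omega\cap f^{-1}(B(f(r),2\delta_m)).
\]
Since $\delta_{m+1}\ge\delta_m/2$, the first assertion follows from Theorem~\ref{thm:main}.

If $Df(r)$ is invertible, apply Corollary~\ref{cor:maps}. Otherwise let $w$ be a unit vector in its kernel, and let $c=1/(2\|Df(r)\|+1)$. For any fixed $M$ and all small $\rho$, the set $\{r+sw+u:|s|\le M\rho,\ |u|\le c\rho\}$ is mapped into $B(f(r),\rho)$. Its volume is at least $2M(2c)^{n-1}\rho^n$, so the density condition fails.
\end{proof}

Polynomial-time computable Lipschitz maps on $\R^n$ are differentiable at every p-random point \cite{Gal17}, so for them the last assumption is automatic. The volume criterion also reaches maps that have no derivative at all.

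\begin{example}
Let $\tau(x)=\sum_{j\ge0}2^{-j}\operatorname{dist}(2^jx,\mathbb Z)$ be the Takagi function, and let
\[
f(x_1,x_2)=(x_1,\ x_2+\tau(x_1)).
\]
For small $h$, both $f$ and $f^{-1}$ have modulus of continuity $h(\lg(1/h)+3)$. So the hypotheses of Corollary~\ref{cor:density} hold with $a=2$. As $f$ preserves area, it maps every p-random point $r=(r_1,r_2)$ to a p-random point.

The slopes of $\tau$ along $r_1$ change by $\pm1$ at each level, so they are unbounded by Lemma~\ref{lem:slope}. Taking $x_2=r_2+\tau(r_1)-\tau(x_1)$, or $x_2=r_2$, we see that $|f(x)-f(r)|/|x-r|$ has lower limit $0$ and upper limit $\infty$ as $x\to r$. Thus preservation in the plane does not require a linear bound in either direction.
\end{example}

\section{The tightness of Theorem~\ref{thm:main}}\label{sec:tight}

The compression condition is exact, so only tameness remains to be examined. Parts~2 and~3 below adapt the constructions of Nies \& Stephan \cite{NS}.

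\begin{proposition}\label{prop:tight}
Already for $n=1$, the ``if'' direction of Theorem~\ref{thm:main} becomes false under each of the following changes.
\begin{enumerate}
\item (T1) is replaced by continuity of $f$ at $r$.
\item (T2) is omitted.
\item Assuming $\BPP=\EXP$: the factor $L^{-a}=2^{-a\lg L}$ in (T2), where $L=\lg(1/|x-r|)$, is replaced by $2^{-(\lg L)^b}$ for a suitable constant $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
There is a positive rational-valued martingale $H$, exactly computable in time $2^{(\lg|w|)^{O(1)}}$, that dominates up to a constant factor every martingale exactly computable in polynomial time (see \cite{AM,NS}). By the construction of $d'$ in Lemma~\ref{lem:mass}, $H$ tends to infinity along every sequence that is not p-random. To extend a string \emph{greedily} is to append, at each step, the least bit that does not increase $H$. The real $r^*$ built entirely in this way is p-random, and its first $m$ digits can be computed in time $2^{(\lg m)^{O(1)}}$.

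(1) Let $r=r^*$. For dyadic $x$, let $m$ be least with $x\in D_m$, let $h=\lfloor\lg(m+2)\rfloor$, and put $f(x)=|x-\tr rh|+2^{-h}$. For other $x$, put $f(x)=|x-r|$. Then $f$ is weakly p-computable and continuous at $r$, and $f(r)=0$. Since $f(x)\ge|x-r|$, condition (T2) holds and the compression is bounded.

For the other parts, take disjoint blocks $[p_i,q_i]$ of digit positions, recognizable in polynomial time. Let $f:[0,1)\to[0,1)$ move the digit in position $p_i$ to position $q_i$, shifting the rest of the block one place to the left. This map is weakly p-computable. The first $m-1$ digits of $f(x)$ are all but one of the first $m$ digits of $x$. Hence, with $a=1$, condition (T1) holds and $\#S_m=O(2^m\delta_m)$, so the compression is bounded.

(2) Take $r=r^*$, $p_1=2$, $q_i=2^{p_i}$ and $p_{i+1}=q_i+1$. Digit $q_i$ of $f(r)$ can be computed in time polynomial in $q_i$, so $f(r)$ is not p-random.

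(3) Let $A$ be the set of strings $u$ whose greedy extension to length $2^{|u|}$ ends in $1$. Then $A\in\EXP=\BPP$. So for some integer $c\ge1$, a polynomial-time algorithm decides $A$ on inputs of length $N\ge2$ with $N^c$ coin tosses and error probability at most $2^{-N}$.

We build $r$ in stages, starting from any $u_1$ of length $2$. Given $u_i$ of length $N$, extend it greedily to length $p_i=2^N$. Then append a string of $N^c$ tosses on which the algorithm is correct about $u_i$. Call the result $u_{i+1}$, and let $q_i=p_i+N^c$ be its length. By averaging, the tosses can be chosen so that $H(u_{i+1})\le H(u_i)/(1-2^{-N})$. Thus $H(u_i)$ is bounded, and $r$ is p-random. A gambler who has read $q_i-1$ digits of $f(r)$ knows both $u_i$ and the tosses, and can compute the next digit. So $f(r)$ is not p-random.

It remains to check the weakened (T2). Let $x$ be near $r$ and let $m=\lceil L\rceil$. Then $x$ and $r$ differ within their first $m$ digits. So $f(x)$ and $f(r)$ differ within their first $m'=m+\lceil(\lg m)^c\rceil$ digits. By Lemma~\ref{lem:edge}, runs of equal digits of $r$ between positions $m'$ and $2m'+1$ have length $O(\lg m)$. At most one block meets this range, so the same bound holds for $f(r)$. Therefore
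\[
|f(x)-f(r)|\ge e_{m'}(f(r))\ge2^{-m-(\lg m)^c-O(\lg m)},
\]
and $b=c+1$ suffices.
\end{proof}

Consequently, extending Theorem~\ref{thm:main} from losses polynomial in $L$ to all losses quasipolynomial in $L$ would prove that $\BPP\ne\EXP$.

\section{P-measure}\label{sec:measure}

A set has \emph{p-measure $0$} if a single p-computable martingale succeeds on all its points. Equivalently, there is a $q$ such that on each of its points some martingale with running time $O((|w|+t)^q)$ succeeds \cite[Proposition~7.3]{Fenner}.

\begin{theorem}
Let $f$ be weakly p-computable on a dyadic cube $Q$, let $a\ge1$, and let $X\subseteq\R^n$ have p-measure $0$. Let $Y$ be the set of $r\in Q\cap f^{-1}(X)$ at which $f$ is $a$-tame and has bounded compression, for some base level with $\Omega\subseteq Q$. Then $Y$ has p-measure $0$.
\end{theorem}

\begin{proof}
Let $r\in Y$. The proof of Lemma~\ref{lem:suff} shows that one of three martingales succeeds on $r$: that of Lemma~\ref{lem:edge}, that of Lemma~\ref{lem:window} for the sets $T_k$, or that obtained from $\nu$. The exponents of their running times depend only on $n$, $a$, and the exponents for $f$ and for the martingale covering $X$. The remaining data are $K$, $m_0$, the cube $Q_{k_0}(r)$, and possibly a dyadic coordinate of $f(r)$. These affect only constant factors, so one $q$ serves for all of $Y$.
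\end{proof}

\section{Further research}\label{sec:open}

Theorem~\ref{thm:conj} uses monotonicity to find preimages, and Lemma~\ref{lem:nec} uses (T2) for the same purpose. We do not know whether one can do without both. Is there a polynomial-time computable Lipschitz function $f$ on the line, and a p-random $r$, such that $f'(r)=0$ and $f(r)$ is p-random? We suspect that the answer depends on the existence of one-way functions.

A map of $\R^n$ is called monotone if $\langle f(x)-f(x'),x-x'\rangle\ge0$ for all $x,x'$. Such maps were studied for computable randomness in \cite{Gal15}. If $f$ is monotone in this sense and weakly p-computable, does p-randomness of $f(r)$ force $|f(x)-f(r)|\ge C|x-r|$ near $r$? Theorem~\ref{thm:conj} settles the case $n=1$.

\end{document}
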